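# A short proof of Brendle's theorem on minimal Lagrangian diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle proved that two strictly convex domains of equal area in the hyperbolic or Euclidean plane are related by a unique minimal Lagrangian diffeomorphism with a prescribed value at one boundary point. We give a short proof whose only analytic inputs are textbook facts about linear elliptic equations. In the projective model, the Jacobi operator of the problem becomes an operator with no lower-order terms, and it annihilates the homogeneous coordinates of the map. This one operator yields the estimates, the nondegeneracy and the base case of the continuity method. The same proof works in positive curvature.

## 1. Introduction

Let $(N,g)$ be an oriented surface of constant curvature $\kappa$: the hyperbolic plane if $\kappa<0$, the Euclidean plane if $\kappa=0$, and an open hemisphere if $\kappa>0$. A *strictly convex domain* is a compact convex subset of $N$ bounded by a smooth curve of positive geodesic curvature. This is the sense in which the term is used in [3]. A diffeomorphism between two such domains is *minimal Lagrangian* if it is $C^2$ up to the boundary, preserves area and orientation, and has minimal graph in $N\times N$.

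**Theorem.** *Let $\Omega,\tilde\Omega\subset N$ be strictly convex domains of equal area, and let $p\in\partial\Omega$ and $q\in\partial\tilde\Omega$. There is exactly one minimal Lagrangian diffeomorphism $f:\Omega\to\tilde\Omega$ with $f(p)=q$. It is smooth up to the boundary.*

### Previous results

For $\kappa=0$ the problem reduces to the second boundary value problem for the Monge–Ampère equation. That problem was solved by Delanoë [7] in the plane, and by Caffarelli [5] and Urbas [11] in all dimensions. See [6, 10] for later work on the flat case.

For $\kappa\le0$ the theorem is due to Brendle [3, Theorem 1.3]. His proof, also outlined in [4], is the only one I know for $\kappa<0$. I am not aware of an earlier treatment of $\kappa>0$.

### What is new

The proof below never computes with the second fundamental form of the graph and uses no Monge–Ampère theory. It makes the following replacements.

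| Step | In [3] | Here |
|---|---|---|
| Basic identities | A complex volume form and its derivatives | One divergence computation (Lemma 1) |
| Base case | Shrink both domains, rescale to the flat disc, and quote the uniqueness theorem of Brenier [2] and Delanoë [7] | Keep area and curvature fixed, and prove directly that discs are rigid (Lemma 2) |
| Higher estimates | Separate boundary and interior arguments | One global formula (Lemma 3) |
| Interior gradient bound | Wang's Bochner-type formula [12], quoted | The gradient maximum principle for a planar linear equation (Lemma 4) |
| Linearization | Variation of mean curvature and the Gauss and Bochner formulas, on a Banach manifold of diffeomorphisms | One trace, in a Banach space (Lemma 5) |

From [3] I keep the continuity method, the use of Hopf's lemma for nondegeneracy, and the idea of recovering $df$ from the pullback of a defining function. I also keep the boundary barrier argument, which goes back to Delanoë and Urbas. All these steps are proved below.

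The statement of Lemma 1 is known in equivalent forms; see [3, §3] and [8, Appendix A]. Identity (1) is classical; see [1, §2.2] for the hyperbolic case.

### Tools

We use three facts from [9] about linear elliptic equations on a smooth compact planar domain $\Omega$.

* The weak maximum principle and Hopf's boundary lemma [9, Theorem 3.1, Lemma 3.4].
* Schauder existence, regularity and estimates for the Dirichlet problem [9, Chapter 6].
* The Morrey–Nirenberg estimate [9, §§12.2, 13.2]. Let $U\in C^2(\Omega)$ vanish on $\partial\Omega$. Suppose that $\|U\|_{C^1}\le\Lambda$ and $|a^{ij}\partial_i\partial_jU|\le\Lambda$, where $(a^{ij})$ is continuous and symmetric with eigenvalues in $[\Lambda^{-1},\Lambda]$. Then $\|U\|_{C^{1,\alpha}}\le C$, with $\alpha\in(0,1)$ and $C$ depending only on $\Omega$ and $\Lambda$.

## 2. One linear operator

Inner products, $\nabla$ and $\operatorname{div}$ refer to $g$. We write $J$ for rotation by $\pi/2$ and $\omega=\langle J\cdot,\cdot\rangle$ for the area form.

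### The projective model

Realize $N$ as
$$\{X_0^2+\kappa(X_1^2+X_2^2)=1,\ X_0>0\},\qquad g=\kappa^{-1}dX_0^2+dX_1^2+dX_2^2,$$
omitting the first term of $g$ if $\kappa=0$. Each $X_a$ satisfies $\nabla^2X_a+\kappa X_ag=0$. The coordinates $x_i=X_i/X_0$ identify $N$ with $\{1+\kappa|x|^2>0\}\subset\mathbb R^2$ and make geodesics straight. Let $D$ denote the Euclidean derivative in these coordinates, and put
$$w=X_0=(1+\kappa|x|^2)^{-1/2}.$$
For every function $V$,
$$\nabla^2(wV)+\kappa\,wV\,g=w\,D^2V. \tag{1}$$
Indeed, both sides vanish if $V$ is affine, because $wV$ is then a linear combination of the $X_a$. So we may assume that $V$ and $DV$ vanish at the point considered, and there (1) is clear.

Applying (1) to a defining function along its zero set shows that a strictly convex domain is also strictly convex in the Euclidean sense. It therefore has the form $\{h\le0\}$, where $h:\mathbb R^2\to\mathbb R$ is smooth and $D^2h>0$.

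To construct $h$, let $n$ be the gauge function of the domain about an interior point $z$. Then $D^2(n^2)>0$ away from $z$. Let $\chi$ be smooth and convex with $\chi(s)=\max(s,0)$ for $|s|\ge\frac14$. For small $\varepsilon>0$ put $\zeta=\frac12+\varepsilon|x-z|^2$ and $h=\zeta+\chi(n^2-\zeta)-1$. Then $h=\zeta-1$ near $z$, and $h=n^2-1$ where $n\ge1$. Also $D^2h>0$, since $0\le\chi'\le1$ and $\chi''\ge0$.

### The polar decomposition

Fix a positive orthonormal frame $e_1,e_2$ on $N$. Write $\nabla e_1=A\otimes e_2$, so that $dA=-\kappa\omega$. For an orientation-preserving embedding $f:\Omega\to N$, write
$$df=Qb,$$
where $b$ is positive and self-adjoint and $Q_x:T_xN\to T_{f(x)}N$ is an isometry. In the frame, $Q$ is rotation by an angle $\gamma:\Omega\to\mathbb R$. Hence
$$\nabla Q=\mu\otimes QJ,\qquad \mu=d\gamma+f^*A-A. \tag{2}$$
For a function $F$ on $N$ put $\eta_F=Q^{-1}\big((\nabla F)\circ f\big)$. Then $\nabla(F\circ f)=b\,\eta_F$.

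Suppose now that $f$ preserves area, and put $\tau=\operatorname{tr}b$. Since $\det b=1$,
$$b+b^{-1}=\tau I,\qquad bJ=Jb^{-1}.$$
So the metric of the graph is $G=g+f^*g=\tau\,g(b\,\cdot,\cdot)$, with area form $\tau\omega$. It follows that
$$\Delta_Gu=\tau^{-1}\operatorname{div}(b^{-1}\nabla u),\qquad \operatorname{tr}_Gg=\operatorname{tr}_Gf^*g=1. \tag{3}$$

**Lemma 1.** *For such an $f$, the graph is minimal if and only if $\mu=0$, that is, if and only if $Q$ is parallel.*

*Proof.* The graph is minimal exactly when its two projections $\mathrm{id},f:(\Omega,G)\to N$ are harmonic maps. As in (3), the tension field of $f$ is
$$\tau^{-1}\operatorname{div}(df\circ b^{-1})=\tau^{-1}\sum_k(\nabla_{e_k}Q)e_k=\tau^{-1}QJ\mu^\sharp .$$
So the second projection is harmonic if and only if $Q$ is parallel. Applied to $f^{-1}$, whose isometric factor is $Q^{-1}$, this gives the same criterion for the first projection. ∎

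### The operator

For a minimal Lagrangian $f$, define
$$L=\Delta_G+\kappa .$$
Let $\pi$ be either of the harmonic maps $\mathrm{id}$ and $f$, and let $F=wV$ be a function on $N$. The chain rule gives $\Delta_G(F\circ\pi)=\operatorname{tr}_G\pi^*\nabla^2F$. With (3) and (1) we obtain the main identity:
$$L(F\circ\pi)=\operatorname{tr}_G\pi^*(\nabla^2F+\kappa Fg)=\operatorname{tr}_G\pi^*(w\,D^2V). \tag{4}$$
For $\pi=\mathrm{id}$ it reads
$$L(wU)=w\,G^{ij}\partial_i\partial_jU. \tag{5}$$
Thus, whatever the sign of $\kappa$, the Dirichlet problem for $L$ is uniquely solvable and the maximum principle holds: if $Lv\le0$ in $\Omega$ and $v\ge0$ on $\partial\Omega$, then $v\ge0$.

## 3. Discs

**Lemma 2.** *The minimal Lagrangian diffeomorphisms of a disc $B=\{|x|\le r\}\subset N$ onto itself are the rotations.*

*Proof.* Rotations have totally geodesic graphs. Conversely, let $f:B\to B$ be minimal Lagrangian. Put $\rho=(1-w)/\kappa$, or $\rho=|x|^2/2$ if $\kappa=0$. This is a strictly increasing function of $|x|$, and
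$$\nabla^2\rho=wg=(1-\kappa\rho)g.$$
By (3) and (4), $L\rho=1=L(\rho\circ f)$. The two functions agree on $\partial B$, so $\rho\circ f=\rho$. Thus $f$ preserves $|x|$.

Put $\xi=\nabla\rho$ and $\eta=\eta_\rho$. Then $b\eta=\xi$ and $|\eta|=|\xi|$. Also $\nabla\xi=wI$ and, since $Q$ is parallel, $\nabla\eta=wb$. Therefore
$$\nabla\langle J\xi,\eta\rangle=w\,(bJ\xi-J\eta)=wJ(b^{-1}\xi-\eta)=0 .$$
Since $\xi(0)=0$, we get $\langle J\xi,\eta\rangle\equiv0$.

Away from the centre $\langle\xi,\eta\rangle=\langle b\eta,\eta\rangle>0$, so $\eta=\xi$ and $b\xi=\xi$. As $b$ is self-adjoint with determinant one, $b=I$. So $f$ is an orientation-preserving isometry fixing the centre. ∎

## 4. Estimates

Let $f:\Omega\to\tilde\Omega$ be minimal Lagrangian, and choose defining functions $h,\tilde h$ as in §2. Constants $C$ depend only on the following *data*:

* $N$, $\Omega$, $h$, and a compact subset of $N$ containing $\tilde\Omega$;
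* upper bounds for the $C^k$ norms of $\tilde h$ on $\tilde\Omega$;
* positive lower bounds for $D^2\tilde h$ and $|\tilde h|+|D\tilde h|$ on $\tilde\Omega$.

**Lemma 3.** *The map $f$ is smooth, and each $\|f\|_{C^k}$ is bounded in terms of $k$, the data and $\sup|df|$.*

*Proof.* In this proof constants may also depend on $\sup|df|$. Put $F_0=w\tilde h$ and $F_1=x_1F_0$. Both vanish on $\partial\tilde\Omega$. Since $dF_1-x_1\,dF_0=F_0\,dx_1$, we have $|dF_0|+|dF_1|\ge1/C$ on all of $\tilde\Omega$.

Every vector $\eta$ satisfies
$$\langle b\eta,\eta\rangle\,b=b\eta\otimes b\eta+J\eta\otimes J\eta,$$
as one checks in an eigenbasis of $b$. Put $u_l=F_l\circ f$ and $\eta_l=\eta_{F_l}$. Summing over $l=0,1$ gives
$$df=Q\,\frac{\sum_l\big(\nabla u_l\otimes\nabla u_l+J\eta_l\otimes J\eta_l\big)}{\sum_l\langle\nabla u_l,\eta_l\rangle}. \tag{6}$$
The denominator is at least $\tau^{-1}\sum_l|\eta_l|^2\ge1/C$. By (4), (5) and Lemma 1,
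$$G^{ij}\partial_i\partial_j(u_l/w)=\Phi_l(x,f,df),\qquad u_l|_{\partial\Omega}=0,\qquad d\gamma=A-f^*A, \tag{7}$$
where $G^{ij}$ and $\Phi_l$ are smooth functions of $(x,f,df)$.

The first equation is uniformly elliptic with bounded right side, so the Morrey–Nirenberg estimate bounds $u_l$ in some $C^{1,\alpha}$. The last equation bounds $Q$ in $C^1$. Hence (6) bounds $f$ in $C^{1,\alpha}$.

Suppose $f$ is bounded in $C^{k,\alpha}$ with $k\ge1$. By (7) and Schauder theory, $u_l\in C^{k+1,\alpha}$ and $Q\in C^{k,\alpha}$, with bounds. Then (6) gives $f\in C^{k+1,\alpha}$, with a bound. The lemma follows by induction. ∎

**Lemma 4.** *We have $|df|\le C$ on $\Omega$.*

*Proof.* **On the boundary.** Put $F=wh$, $\tilde F=w\tilde h$, $\xi=\nabla F$ and $\eta=\eta_{\tilde F}$. By (3) and (4), both $LF$ and $L(\tilde F\circ f)$ lie in $[1/C,C]$. Both functions vanish on $\partial\Omega$, so the maximum principle gives $CF\le\tilde F\circ f\le F/C$, with a new $C$. Hence on $\partial\Omega$,
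$$b\eta=\lambda\xi,\qquad 1/C\le\lambda,\ |\xi|,\ |\eta|\le C .$$
The function $\varphi=\langle\xi,\eta\rangle$ therefore satisfies
$$0<\tau\varphi=\langle(b+b^{-1})\eta,\xi\rangle=\lambda|\xi|^2+\lambda^{-1}|\eta|^2\le C\quad\text{on }\partial\Omega. \tag{8}$$
It suffices to bound $m=\min_{\partial\Omega}\varphi/w>0$ from below.

Let $Z$ be a vector field on $N$ and let $\pi\in\{\mathrm{id},f\}$. The map $\pi:(\Omega,G)\to N$ is harmonic and $1$-Lipschitz. So the covariant derivative of $Z\circ\pi$ and its rough Laplacian $\operatorname{tr}_G\pi^*\nabla^2Z$ are bounded, with respect to $G$, in terms of $\|Z\|_{C^2}$. Apply this to $\nabla F$ and $(\nabla\tilde F)\circ f$. As $Q$ is parallel, the product rule gives $|L\varphi|\le C$.

Since $Lw=0$, there is a constant $K$, depending only on the data, such that
$$v=\varphi-mw-KF$$
satisfies $Lv\le0$. On $\partial\Omega$ we have $v\ge0$, with equality at some point $z$. So $v$ has its minimum over $\Omega$ at $z$. The vector $\eta(z)$ points outward, because $dF(\eta)=\varphi>0$ there. Thus $dv(\eta)\le0$ at $z$, that is,
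$$d\varphi(\eta)\le m\,dw(\eta)+K\varphi=m\big(dw(\eta)+Kw\big)\le Cm .$$
On the other hand, $Q$ is parallel and $df(\eta)=\lambda Q\xi$ at $z$, so
$$d\varphi(\eta)=\nabla^2F(\eta,\eta)+\lambda\,\nabla^2\tilde F(Q\xi,Q\xi)\ge1/C .$$
Here we used (1), which gives $\nabla^2F=wD^2h$ on $\partial\Omega$ and $\nabla^2\tilde F=wD^2\tilde h$ on $\partial\tilde\Omega$. Hence $m\ge1/C$, and (8) gives $|df|\le\tau\le C$ on $\partial\Omega$.

**In the interior.** Put $U_a=(X_a\circ f)/w$ for $a=0,1,2$. By (4) and (5),
$$G^{ij}\partial_i\partial_jU_a=0 .$$
We use the classical fact that the first derivatives of a solution of such a planar equation obey the maximum principle. To see it, divide by $G^{22}$ and differentiate in $x_1$. Then $y=\partial_1U_a$ satisfies
$$\partial_1\Big(\frac{G^{11}}{G^{22}}\,\partial_1y+\frac{2G^{12}}{G^{22}}\,\partial_2y\Big)+\partial_2^2y=0,$$
an elliptic equation with no zeroth-order term. The same argument applies to $\partial_2U_a$.

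The boundary estimate thus gives $|DU_a|\le C$ on $\Omega$. Finally $f=(U_1/U_0,\,U_2/U_0)$, where $|U_a|\le C$ and $U_0\ge1/C$. Therefore $|df|\le C$. ∎

Lemmas 3 and 4 also recover the a priori estimates of [3, Theorem 1.4].

## 5. Deforming the target

Fix $p\in\partial\Omega$ and $\alpha\in(0,1)$. For an orientation-preserving embedding $f\in C^{2,\alpha}(\Omega,N)$, define
$$\Theta(f)(x)=\gamma(x)+\int_{[p,x]}(f^*A-A),$$
integrating along the straight segment. We regard $\Theta(f)$ as an element of $C^{1,\alpha}(\Omega)/\mathbb R$. The map $\Theta$ is smooth, because locally it is built from smooth functions of $(x,f,df)$ and a bounded linear operator.

If $f$ preserves area, then $f^*A-A$ is closed, so $d\Theta(f)=\mu$. By Lemma 1, $f$ is then minimal Lagrangian if and only if $\Theta(f)=0$.

**Lemma 5.** *Let $f$ be minimal Lagrangian and $u\in C^{3,\alpha}(\Omega)$. The derivative of $\Theta$ at $f$ in the direction $Y=df(J\nabla u)$ is $Lu$, modulo constants.*

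*Proof.* Let dots denote derivatives along a variation of $f$ with velocity $Y$, covariant where appropriate. Cartan's formula and $f^*\omega=\omega$ give
$$(f^*A)^{\boldsymbol\cdot}=d(A(Y))-\kappa\,\omega(J\nabla u,\cdot)=d\big(A(Y)+\kappa u\big).$$
So $\dot\Theta=\psi+\kappa u$, where $\psi=\dot\gamma+A(Y)$. As in (2), $\dot Q=\psi\,QJ$.

Now differentiate $Qb=df$. Since $Y=QJb^{-1}\nabla u$ and $Q$ is parallel,
$$Q(\psi Jb+\dot b)=\nabla Y=QJ\,\nabla(b^{-1}\nabla u).$$
Multiply by $(QJ)^{-1}$ and take the trace. As $\dot b$ is self-adjoint, $\operatorname{tr}(J\dot b)=0$. Hence $\tau\psi=\operatorname{div}(b^{-1}\nabla u)$, and $\psi=\Delta_Gu$ by (3). ∎

Let $\#(\Omega,p;\tilde\Omega,q)$ be the number of minimal Lagrangian diffeomorphisms $\Omega\to\tilde\Omega$ taking $p$ to $q$. Let $B$ be the disc centred at the origin with the same area as $\Omega$ and $\tilde\Omega$.

**Lemma 6.** *There is a point $q'\in\partial B$ with $\#(\Omega,p;\tilde\Omega,q)=\#(\Omega,p;B,q')$.*

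*Proof.* Choose $R$ with $\tilde\Omega\subset\{|x|\le R\}\subset N$, and put
$$h_t=(1-t)\tilde h+t(|x|^2-R^2),\qquad 0\le t\le1 .$$
The set $\{h_t\le0\}$ lies between $\tilde\Omega$ and $\{|x|\le R\}$. So there is a unique $s_t\le0$, continuous in $t$, such that $\tilde\Omega_t=\{h_t\le s_t\}$ has the same area as $\Omega$. These strictly convex domains join $\tilde\Omega$ to $B$.

Let $e\ne0$ be tangent to $\partial\tilde\Omega$ at $q$. Let $q_t$ be the point of $\partial\tilde\Omega_t$ whose Euclidean outer normal equals that of $\tilde\Omega$ at $q$. It depends continuously on $t$. Define
$$S=\{(t,f): f:\Omega\to\tilde\Omega_t\text{ is minimal Lagrangian},\ f(p)=q_t\}\subset[0,1]\times C^{2,\alpha}(\Omega,\mathbb R^2).$$
We show that $S$ is compact and that $S\to[0,1]$ is a local homeomorphism. All fibres then have the same finite cardinality, which proves the lemma with $q'=q_1$.

**Compactness.** The data of the functions $h_t-s_t$ are uniform in $t$. By Lemmas 3 and 4, every sequence in $S$ has a smoothly convergent subsequence. The maps are uniformly bi-Lipschitz, since $|(df)^{-1}|=|df|$ and the domains are convex. So the limit is again a diffeomorphism onto its target, and it lies in $S$.

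**Local structure.** Fix $(t_0,f_0)\in S$. Near $(t_0,f_0,s_{t_0})$ consider the smooth map
$$\mathcal F(t,f,s)=\Big(\frac{f^*\omega}{\omega}-1,\quad (h_t\circ f-s)|_{\partial\Omega},\quad \Theta(f),\quad Dh_t(f(p))\cdot e\Big),$$
with values in $C^{1,\alpha}(\Omega)\times C^{2,\alpha}(\partial\Omega)\times\big(C^{1,\alpha}(\Omega)/\mathbb R\big)\times\mathbb R$.

Its nearby zeros with $t\in[0,1]$ are exactly the triples $(t,f,s_t)$ with $(t,f)\in S$ near $(t_0,f_0)$. Indeed, a map $f$ close to $f_0$ is an embedding. The second equation then forces $f(\Omega)=\{h_t\le s\}$, and the first gives $s=s_t$. The third gives minimality. The fourth gives $f(p)=q_t$, because $f(p)$ is close to $q_t$.

By the implicit function theorem, it remains to show that the derivative of $\mathcal F$ in $(f,s)$ is bijective. Write a variation as $(df_0(X),\sigma)$, where $X$ is a $C^{2,\alpha}$ vector field and $\sigma\in\mathbb R$. Prescribe a value $(a_1,a_2,a_3,a_4)$ for the derivative. We solve the four equations in turn.

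1. The first equation is $\operatorname{div}X=a_1$. Let $v\in C^{3,\alpha}$ solve $\Delta_gv=a_1$ with zero boundary values. The solutions are $X=\nabla v+J\nabla u$ with $u\in C^{3,\alpha}(\Omega)$. We normalize $u(p)=0$, so that $X$ determines $u$.

2. The second equation is $\beta\langle X,\nu\rangle-\sigma=a_2$, where $\nu$ is the outer unit normal and $\beta=\partial_\nu(h_{t_0}\circ f_0)>0$. Equivalently,
$$\langle J\nabla u,\nu\rangle=(a_2+\sigma)/\beta-\partial_\nu v .$$
Up to sign, the left side is the arclength derivative of $u$ along $\partial\Omega$. Exactly one $\sigma$ makes the integral of the right side vanish. This determines $\sigma$ and $u|_{\partial\Omega}\in C^{3,\alpha}$.

3. By Lemma 5, the third equation prescribes $Lu\in C^{1,\alpha}$ up to an additive constant. Its solutions with the given boundary values are $u=u_0+c\,u_1$ with $c\in\mathbb R$. Here $u_0$ is one solution, $Lu_1=1$, and $u_1|_{\partial\Omega}=0$.

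4. By (5) and Hopf's lemma, $\nabla u_1(p)$ is a nonzero normal vector. So $df_0(J\nabla u_1(p))=ke$ for some $k\ne0$. The fourth equation is affine in $c$, with slope $k\,D^2h_{t_0}(e,e)\ne0$. It determines $c$.

The linearized system thus has exactly one solution. ∎

**Proof of the Theorem.** The inverse of a minimal Lagrangian diffeomorphism is minimal Lagrangian, so $\#$ is symmetric in its two pointed domains. Applying Lemma 6 twice gives points $q',p'\in\partial B$ with
$$\#(\Omega,p;\tilde\Omega,q)=\#(\Omega,p;B,q')=\#(B,q';\Omega,p)=\#(B,q';B,p').$$
The last number is $1$ by Lemma 2, since exactly one rotation takes $q'$ to $p'$. Smoothness follows from Lemma 3. ∎

## References

1. T. Barbot and F. Fillastre, *Quasi-Fuchsian co-Minkowski manifolds*, arXiv:1801.10429.
2. Y. Brenier, *Polar factorization and monotone rearrangement of vector-valued functions*, Comm. Pure Appl. Math. 44 (1991), 375–417.
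3. S. Brendle, *Minimal Lagrangian diffeomorphisms between domains in the hyperbolic plane*, J. Differential Geom. 80 (2008), 1–22; arXiv:0805.1897.
4. S. Brendle, *On the Lagrangian minimal surface equation and related problems*, arXiv:1108.0148.
5. L. Caffarelli, *Boundary regularity of maps with convex potentials II*, Ann. of Math. 144 (1996), 453–496.
6. S. Chen, J. Liu and X.-J. Wang, *Global regularity for the Monge–Ampère equation with natural boundary condition*, arXiv:1802.07518.
7. P. Delanoë, *Classical solvability in dimension two of the second boundary-value problem associated with the Monge–Ampère operator*, Ann. Inst. H. Poincaré Anal. Non Linéaire 8 (1991), 443–457.
8. C. El Emam and A. Seppi, *Rigidity of minimal Lagrangian diffeomorphisms between spherical cone surfaces*, arXiv:2101.07083.
9. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
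10. A. Rakshit and A. Sen, *On the planar optimal transport problem*, arXiv:2611.28490.
11. J. Urbas, *On the second boundary value problem for equations of Monge–Ampère type*, J. Reine Angew. Math. 487 (1997), 115–124.
12. M.-T. Wang, *Deforming area preserving diffeomorphism of surfaces by mean curvature flow*, Math. Res. Lett. 8 (2001), 651–661.
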